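\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ksep}{k^s}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Galois invariants of descent sets and Hilbert irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A torsor under a finite abelian group scheme $G$ over a global field determines a descent set over each finite extension of that field. A theorem of Creutz, Pajwani and Voloch states that, for a geometrically irreducible torsor, these sets are compatible with Galois invariants exactly when $G$ has no nonzero separable point. We give a short proof, in which the adelic point that violates compatibility is assembled from two rational points. In positive characteristic one implication needs a reducedness hypothesis missing from the original statement, and we show by example that it is false without one.
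\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a global field with separable and algebraic closures $\ksep \subset \kbar$, and let $X$ be a variety over $k$, by which we mean a separated $k$-scheme of finite type. Let $f : Y \to X$ be a torsor under a finite abelian group scheme $G$ over $k$. The fibre above a point $x \in X(F)$, for a field $F \supset k$, has a class $x^*f$ in the fppf cohomology group $H^1(F,G)$, and this class vanishes exactly when $x$ lifts to $Y(F)$. For a finite extension $K/k$ the \emph{descent set} of $f$ is
\[
X(\A_K)^f = \{ (x_v) \in X(\A_K) : \text{there is $\xi \in H^1(K,G)$ with $x_v^*f = \xi_v$ for all $v$} \}\,,
\]
where $\xi_v$ is the restriction of $\xi$ to the completion $K_v$ (see \cite[Definition 5.2]{Stoll}). If $L/K$ is finite and Galois, then $X(\A_L)^{\Gal(L/K)} = X(\A_K)$, so that
\[
X(\A_K)^f \subset X(\A_K) \cap X(\A_L)^f = (X(\A_L)^f)^{\Gal(L/K)}\,.
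\]

The first main theorem of Creutz, Pajwani and Voloch \cite[Theorem 1.1]{CPV} asserts that, for $X$ geometrically integral and $Y$ geometrically irreducible, this inclusion is an equality for all separable $K$ and all $L$ if and only if $G(\ksep) = 0$. Our aim is a simpler proof. The assertion cannot be proved exactly as stated, because it is false over function fields (see Proposition~\ref{prop:counter}). For one implication we therefore need the following hypothesis.
\begin{itemize}
\item[$(*)$] Over some finite separable extension of $k$, the torsor $Y$ has a twist $Y'$ whose reduced subscheme $Y'_\red$ is geometrically reduced.
\end{itemize}

\begin{thm}\label{thm:main}
Let $k$ be a global field, $G/k$ a finite abelian group scheme and $f : Y \to X$ a $G$-torsor, where the variety $X$ is geometrically integral and $Y$ is geometrically irreducible. Consider the following conditions.
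\begin{enumerate}[(a)]
\item The equality $X(\A_K)^f = (X(\A_L)^f)^{\Gal(L/K)}$ holds whenever $K/k$ is finite separable and $L/K$ is finite Galois.
\item $G(\ksep) = 0$.
\end{enumerate}
Then (b) implies (a), and if $(*)$ holds then (a) implies (b). In particular, the two are equivalent if $k$ is a number field, if $G$ is \'etale, or if $Y$ is geometrically integral.
\end{thm}

\begin{propn}\label{prop:counter}
Over every global field $k$ of characteristic $p>0$ there is a geometrically irreducible torsor over the affine line, under $\Z/p\Z \times \alpha_p$, for which (a) holds and (b) fails.
\end{propn}

The argument in \cite{CPV} uses $(*)$ implicitly, through a lemma that is incorrect. Theorem~\ref{thm:main} covers every case in which that argument is valid (see Remark~\ref{rem:gap}). We do not determine which of the torsors violating $(*)$ satisfy (a). However, if inseparable extensions $K/k$ are admitted, there is an equivalence under the original hypotheses alone.

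\begin{cor}\label{cor:insep}
Let $f$ be as in Theorem~\ref{thm:main}, not necessarily satisfying $(*)$. The equality in (a) holds for all finite $K/k$ and all finite Galois $L/K$ if and only if $G(\kbar) = 0$.
\end{cor}

Most of the work in \cite{CPV} goes into showing that (a) fails when $G(\ksep) \ne 0$. For \'etale $G$, local points that do not lift to $Y$ are produced there by local class field theory, a theorem of Grunwald--Wang type and the Lang--Weil estimates. An existence theorem of Krull then supplies a global extension over which they do lift. The general case is reduced to this one by factoring $f$ through the quotient by the maximal \'etale subgroup of $G$ and applying a theorem of Gonz\'alez-Avil\'es and Tan \cite{GAT}.

We use rational points in place of local ones. Hilbert's irreducibility theorem gives, all at once, an extension $L/K$ and a point $P \in X(K)$ that lifts to $Y(L)$ but not to $Y(K)$. If $Q \in X(K)$ does lift to $Y(K)$, then the adelic point equal to $P$ at one suitable place and to $Q$ elsewhere violates (a). None of the results listed in the previous paragraph is needed, and there is no reduction to the \'etale case. We also recover the refinement \cite[Theorem 2.2]{CPV}, that the failure can occur at any given number of nonarchimedean places, now with $L/K$ cyclic and independent of that number (see Theorem~\ref{thm:nonzero}).

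The idea of altering an adelic point at finitely many places is taken from \cite[Lemma 2.3]{CPV}. It is also familiar from work of Minchev and Harari on weak approximation (see \cite{Harari}). Using Hilbert's theorem to find a nonsplit fibre of a cover is classical. Lemma~\ref{lem:local} is an easy variant of the Hasse principles in \cite{GAT} and \cite[I.9]{MilneADT}. Our proof that (b) implies (a) follows that of \cite[Theorem 2.6]{CPV}, with its two cited inputs replaced by direct arguments.

\section{Descent sets under Galois extension}

This section contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:insep}. Throughout, $f : Y \to X$ is a torsor over a $k$-variety under a finite abelian group scheme $G/k$. We use three standard facts about a global field $K$.
\begin{enumerate}[(I)]
\item An element of a completion $K_v$ that is algebraic over $K$ is separable over $K$ \cite[Lemma 3.1]{PV}.
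\item If all but finitely many places of $K$ split completely in a finite Galois extension $E/K$, then $E = K$. This is a weak form of Chebotarev's theorem \cite[Chapter 6]{FJ}.
\item (Hilbert irreducibility) If $U$ is a dense open subset of affine space $\Aff^n_K$ and $W \to U$ is finite \'etale with $W$ irreducible, then the fibre above some point of $U(K)$ is irreducible \cite[Chapter 9]{Lang}, \cite[Appendix A]{Drinfeld}.
\end{enumerate}
The following consequence of the first two serves for both implications.

\begin{lemma}\label{lem:local}
Let $K/k$ be a finite separable extension with $G(K) = G(\ksep)$. If $\xi \in H^1(K,G)$ is nonzero, then $\xi_v \ne 0$ for infinitely many places $v$ of $K$.
\end{lemma}

\begin{proof}
Represent $\xi$ by a torsor $T$, which is a finite $K$-scheme, and suppose $T(K_v) \ne \emptyset$ for almost all $v$. By (I), each $K_v$-point of $T$ is defined over a finite separable extension of $K$ inside $K_v$. In particular $T(\ksep) \ne \emptyset$. Any two points of $T(\ksep)$ differ by an element of $G(\ksep) = G(K)$, so they all have the same field of definition $E$. This field is Galois over $K$, because $T(\ksep)$ is stable under $\Gal(\ksep/K)$. As $E$ embeds in $K_v$ for almost all $v$, (II) gives $E = K$. Hence $\xi = 0$.
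\end{proof}

\subsection{The case $G(\ksep) \ne 0$}

\begin{thm}\label{thm:nonzero}
Suppose that $G(\ksep) \ne 0$ and that $Y_\red$ is geometrically integral. Then there are a finite separable extension $K/k$ and a finite cyclic extension $L/K$ with the following property. For every $N \ge 1$, some point of $X(\A_K) \cap X(\A_L)^f$ differs from each point of $X(\A_K)^f$ at $N$ or more nonarchimedean places.
\end{thm}

The fields $K$ and $L$ will come from the next lemma.

\begin{lemma}\label{lem:hilbert}
Let $g$ be a $k$-automorphism of finite order of a geometrically integral variety $V/k$. Then there are $y \in V(\ksep)$ and $\sigma \in \Gal(\ksep/k)$ with $\sigma(y) = g(y)$.
\end{lemma}

\begin{proof}
The extension $k(V)/k$ is finitely generated and separable, hence so is the subextension $k(V)^g/k$ fixed by $g$. Choose a separating transcendence basis $u_1,\dots,u_n$ of the latter. Since $k(V)/k(V)^g$ is finite Galois, $k(V)$ is finite and separable over $k(u_1,\dots,u_n)$.

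The open set $V_0 \subset V$ on which all $u_i$ are regular is stable under $g$, and the $u_i$ define a morphism $u : V_0 \to \Aff^n_k$ with $u \circ g = u$. By the previous paragraph $u$ is finite \'etale over a dense open subset $U \subset \Aff^n_k$. By (III) there is a point of $U(k)$ such that $\Gal(\ksep/k)$ acts transitively on the nonempty set of $\ksep$-points above it. If $y$ is in this set, then so is $g(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
The geometrically integral variety $Y_\red$ has a $\ksep$-point. After a finite separable extension of $k$ we may therefore assume that $G(k) = G(\ksep)$ and that there is a point $Q \in f(Y(k))$. Choose a nonzero $g \in G(k)$. It acts on $Y$, hence on $Y_\red$, so Lemma~\ref{lem:hilbert} gives $y \in Y(\ksep)$ and $\sigma \in \Gal(\ksep/k)$ with
\[
\sigma(y) = g \cdot y \ne y\,.
\]
Let $L/k$ be a finite Galois extension over which $y$ is defined, and let $K \subset L$ be the subfield fixed by $\sigma$. Then $L/K$ is cyclic. The point $P = f(y)$ lies in $X(K)$, since $\sigma(P) = f(g \cdot y) = P$. The $\ksep$-points above $P$ are the translates of $y$ by $G(k)$, and $\sigma$ fixes none of them. So $P^*f \ne 0$ in $H^1(K,G)$.

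By Lemma~\ref{lem:local} there is a set $S$ of $N$ nonarchimedean places of $K$ at which $P^*f$ is nonzero. Define $x \in X(\A_K)$ by
\[
x_v = \begin{cases} P & \text{if } v \in S,\\ Q & \text{if } v \notin S. \end{cases}
\]
Both $P$ and $Q$ lift to $Y(L)$, so $x \in X(\A_L)^f$. Over $K$, the class $x_v^*f$ is nonzero exactly for $v \in S$.

Now let $x' \in X(\A_K)^f$, with local classes coming from $\xi \in H^1(K,G)$. If $\xi = 0$, then $x'_v \ne x_v$ for all $v \in S$. If $\xi \ne 0$, then Lemma~\ref{lem:local} gives infinitely many $v \notin S$ with $\xi_v \ne 0$, and $x'_v \ne x_v$ at each of these.
\end{proof}

\subsection{The case $G(\ksep) = 0$}

\begin{thm}\label{thm:zero}
If $G(\ksep) = 0$, then $X(\A_k) \cap X(\A_L)^f = X(\A_k)^f$ for every finite Galois extension $L/k$.
\end{thm}

\begin{proof}
Let $x \in X(\A_k) \cap X(\A_L)^f$, and let $\xi \in H^1(L,G)$ satisfy $\xi_w = x_w^*f$ for all places $w$ of $L$. By Lemma~\ref{lem:local}, this property determines $\xi$. As $\Gal(L/k)$ fixes $x$, it also fixes $\xi$. Thus a torsor $T$ representing $\xi$ is isomorphic to each of its Galois conjugates. The automorphism group of $T$ is $G(L) = 0$, so these isomorphisms are unique and therefore satisfy the cocycle condition. By Galois descent for affine schemes, $\xi$ is the restriction of a class $\eta \in H^1(k,G)$.

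Let $v$ be a place of $k$ and $w$ a place of $L$ above it. A torsor over $k_v$ representing $x_v^*f - \eta_v$ has an $L_w$-point. This point is unique, because $G(L_w) = 0$ by (I). It is therefore fixed by $\Gal(L_w/k_v)$, and so $x_v^*f = \eta_v$. Hence $x \in X(\A_k)^f$. The reverse inclusion always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:zero}, with ground field $K$, shows that (b) implies (a).

Conversely, suppose that $G(\ksep) \ne 0$, and let $Y'$ be a twist as in $(*)$, defined over a finite separable extension $k'/k$. Twisting translates all the classes $x_v^*f$ by one global class, so $Y$ and $Y'$ have the same descent sets over every finite extension of $k'$. Since $Y$ and $Y'$ are isomorphic over $\kbar$, the scheme $Y'_\red$ is geometrically irreducible, and hence geometrically integral. Theorem~\ref{thm:nonzero}, applied to $Y'$, shows that (a) fails.

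Finally, if $k$ is a number field then $G$ is \'etale; if $G$ is \'etale then $Y$ is geometrically reduced, being \'etale over $X$; and if $Y$ is geometrically reduced then $(*)$ holds with $Y' = Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:insep}]
If $G(\kbar) = 0$, then Theorem~\ref{thm:zero} applies over every finite extension $K/k$. Otherwise, choose a finite extension $k'/k$ with $G(k') \ne 0$ over which the closed subscheme $(Y_{\kbar})_\red \subset Y_{\kbar}$ is defined. Then $(Y_{k'})_\red$ is geometrically integral, and Theorem~\ref{thm:nonzero} applies over $k'$.
\end{proof}

\section{A counterexample in positive characteristic}

We now show that $(*)$ cannot be dropped from Theorem~\ref{thm:main}. In the example, a single $\alpha_p$-torsor cuts out the rational points over every finite separable extension. The strength of descent under connected group schemes on affine varieties in characteristic $p$ was observed earlier by Harari and Voloch \cite{HV}.

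\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Choose $t \in k \setminus k^p$. Let $X = \Aff^1_k$, with coordinate $x$, and let $f : Y \to X$ be given by
\[
Y : \quad y^p - y = x, \qquad z^p = t x^p\,.
\]
This is a torsor under $G = \Z/p\Z \times \alpha_p$, acting by translation on $(y,z)$. The projection from $Y$ to the $y$-line adjoins a $p$-th root, so it is a universal homeomorphism and $Y$ is geometrically irreducible. As $G(\ksep) = \Z/p\Z$, condition (b) fails. We claim that
\[
X(\A_K)^f = X(K) \quad \text{for every finite separable extension } K/k\,.
\]
This implies (a), because $X(L)^{\Gal(L/K)} = X(K)$.

Since $K/k$ is separable we have $t \notin K^p$, and then $t \notin K_v^p$ for every $v$ by (I). So $1,t,\dots,t^{p-1}$ are linearly independent over each $K_v^p$. They form a basis of $K$ over $K^p$, as $[K:K^p] = p$.

For any field $F \supset k$ we have $H^1(F,\alpha_p) = F/F^p$, and for $c \in X(F) = F$ the $\alpha_p$-component of $c^*f$ is the class of $tc^p$. So if $(x_v) \in X(\A_K)^f$, there are $a_0,\dots,a_{p-1} \in K$ and $b_v \in K_v$ such that
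\[
t x_v^p = a_0^p + a_1^p t + \dots + a_{p-1}^p t^{p-1} + b_v^p \quad \text{for all } v\,.
\]
Comparing coefficients of $t$ gives $x_v = a_1$ for all $v$. Thus $X(\A_K)^f \subset X(K)$, and the reverse inclusion is clear.
\end{proof}

\begin{rem}\label{rem:gap}
The error in \cite{CPV} lies in Lemma 2.4 there. It claims that if $Z$ is a torsor over a smooth variety under a finite abelian group scheme and $Z(k) \ne \emptyset$, then $Z_\red$ has a nonempty smooth open subscheme. The $\alpha_p$-torsor $Z : z^p = tx^p$ over $\Aff^1_k$ contradicts this. It is integral and contains $(0,0)$, but over $\kbar$ it is a line of multiplicity $p$, so it is nowhere smooth. (The proof of the lemma identifies a local ring of $Z$ with a local ring of a fibre.)

In \cite{CPV} the lemma is applied to the quotient $Z$ of a twist $Y'$ by the maximal \'etale subgroup of $G$, over a finite separable extension of $k$. Suppose its conclusion holds for this $Z$. Then the integral scheme $Y'_\red$ is generically smooth, being finite \'etale over $Z_\red$, and hence geometrically reduced. So $(*)$ holds and Theorem~\ref{thm:main} applies.

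The applications in \cite{CPV} to Enriques surfaces and to isotrivial curves are not affected by this error. The first uses only $G = \Z/2\Z$, and the second uses only that (b) implies (a).
\end{rem}

\begin{thebibliography}{99}

\bibitem{CPV} B.~Creutz, J.~Pajwani and J.~F.~Voloch, {\it Galois invariants of finite abelian descent and Brauer sets}, arXiv:2402.04441. Statement numbers refer to the arXiv text.

\bibitem{Drinfeld} V.~Drinfeld, {\it On a conjecture of Deligne}, Mosc. Math. J. \textbf{12} (2012), 515--542; arXiv:1007.4004.

\bibitem{FJ} M.~D.~Fried and M.~Jarden, {\it Field Arithmetic}, third edition, Springer-Verlag (2008).

\bibitem{GAT} C.~D.~Gonz\'alez-Avil\'es and K.-S.~Tan, {\it On the Hasse principle for finite group schemes over global function fields}, Math. Res. Lett. \textbf{19} (2012), 453--460.

\bibitem{Harari} D.~Harari, {\it Weak approximation and non-abelian fundamental groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 467--484.

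\bibitem{HV} D.~Harari and J.~F.~Voloch, {\it Descent obstructions and Brauer--Manin obstruction in positive characteristic}, J. Inst. Math. Jussieu \textbf{12} (2013), 545--551.

\bibitem{Lang} S.~Lang, {\it Fundamentals of Diophantine Geometry}, Springer-Verlag (1983).

\bibitem{MilneADT} J.~S.~Milne, {\it Arithmetic Duality Theorems}, second edition, BookSurge (2006).

\bibitem{PV} B.~Poonen and J.~F.~Voloch, {\it The Brauer--Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. (2) \textbf{171} (2010), 511--532.

\bibitem{Stoll} M.~Stoll, {\it Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\end{thebibliography}

\end{document}
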